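\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\Dg}{\vec{\mathcal{H}}}

\title{A short proof of connectivity augmentation\\ by hyperarc reorientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uhlenthaler, Peyrille and Szigeti proved that every orientation of a $(k,k)$-partition-connected hypergraph on $n$ vertices can be made $k$-hyperarc-connected, in polynomial time, by single reorientations none of which lowers the connectivity. They use at most $n^3$ reorientations per unit of connectivity gained. We give a short, self-contained proof of this theorem. We first compute a suitable vector of in-degrees and then move towards it along paths that enter no set of minimum in-degree. Each of the two steps rests on one uncrossing argument. As a supplement, we lower the bound from $n^3$ to $(n-1)^2$, which is optimal up to a constant factor.
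\end{abstract}

\section{Introduction}

By a theorem of Nash-Williams~\cite{NW}, every $2k$-edge-connected graph has a $k$-arc-connected orientation. Ito et al.~\cite{Ito} showed that one can reach such an orientation from an arbitrary one by reversing single arcs, with no loss of connectivity on the way. M\"uhlenthaler, Peyrille and Szigeti~\cite{MPS} simplified the argument and extended it to hypergraphs.

Both proofs reverse one path after another and measure progress by the family of minimal tight sets. A reversal may create new tight sets, and most of the work goes into controlling them. In~\cite{MPS} this requires safe sources and safe sinks, with separate existence proofs, two search procedures for a path inside a specially chosen tight set, and a case analysis of the minimal tight sets after the reversal.

We avoid this by deciding in advance how much in-degree each vertex is to gain or lose. Progress is then the distance to this \emph{target}, and new tight sets need no attention. The main observation (Lemma~\ref{lem:path}) is that, after all arcs entering a set of minimum in-degree are discarded, there is still a path from a vertex that has to gain to a vertex that has to lose. \emph{Any} such path can be reversed arc by arc. The target comes from a short exchange argument (Lemma~\ref{lem:exchange}). We assume no orientation theorem, and the only outside tool is a minimum cut algorithm.

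\section{Definitions}

Let $\Hg=(V,\mathcal{E})$ be a hypergraph with $n=|V|\ge 2$; parallel hyperedges are allowed. A set $X\subseteq V$ is \emph{nontrivial} if $\emptyset\ne X\ne V$. For a vector $x$ we put $x(X)=\sum_{v\in X}x(v)$, and $\chi_v$ is the unit vector of the vertex $v$. For a partition $\mathcal{P}$ of $V$, let $e(\mathcal{P})$ count the hyperedges that are contained in no class. We call $\Hg$ \emph{$(k,k)$-partition-connected} if $e(\mathcal{P})\ge k|\mathcal{P}|$ whenever $|\mathcal{P}|\ge2$.

An \emph{orientation} $\Dg$ of $\Hg$ selects a \emph{head} in each hyperedge. The hyperedge is then a \emph{hyperarc}, and its other vertices are its \emph{tails}. To \emph{reorient} a hyperarc towards a tail $u$ is to make $u$ its head. A hyperarc \emph{enters} $X$ if its head is in $X$ and some tail is not, and it \emph{leaves} $X$ if it enters $V-X$. The numbers of hyperarcs entering and leaving $X$ are $d^-(X)$ and $d^+(X)$; in particular $d^-(V)=0$. The \emph{hyperarc-connectivity} $\lambda(\Dg)$ is the minimum of $d^-$ over the nontrivial sets, and $\Dg$ is \emph{$k$-hyperarc-connected} if $\lambda(\Dg)\ge k$. A nontrivial set $X$ is \emph{in-tight} if $d^-(X)=\lambda(\Dg)$ and \emph{out-tight} if $d^+(X)=\lambda(\Dg)$.

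Observe that $d^-(X)$ is the number of hyperarcs with head in $X$ minus the number of hyperedges contained in $X$. Hence
\begin{equation}\label{eq:flip}
\text{moving a head from $v$ to $u$ changes $d^-(X)$ by $\chi_u(X)-\chi_v(X)$.}
\end{equation}
It also follows that $d^-$ is \emph{submodular}, that is, $d^-(X)+d^-(Y)\ge d^-(X\cap Y)+d^-(X\cup Y)$, and so is $d^+$. For the sets $X$ and $V-Y$ this reads
\begin{equation}\label{eq:diff}
d^-(X)+d^+(Y)\ge d^-(X-Y)+d^+(Y-X).
\end{equation}
Finally, a hyperarc that meets several classes of a partition $\mathcal{P}$ of $V$ enters exactly one class and leaves at least one, so
\begin{equation}\label{eq:part}
\sum_{X\in\mathcal{P}}d^+(X)\ \ge\ \sum_{X\in\mathcal{P}}d^-(X)\ =\ e(\mathcal{P}).
\end{equation}

\section{Previous work}

Frank, Kir\'aly and Kir\'aly~\cite{FKK} proved that the hypergraphs with a $k$-hyperarc-connected orientation are exactly the $(k,k)$-partition-connected ones. The theorem we reprove strengthens the hard direction of their result. For graphs it is due to Ito et al.~\cite{Ito}.

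\begin{theorem}[{\cite[Theorem 6]{MPS}}]\label{thm:main}
Let $\Dg_0$ be an orientation of a $(k,k)$-partition-connected hypergraph $\Hg$ with $\lambda(\Dg_0)\le k$. There are orientations $\Dg_1,\dots,\Dg_\ell$, each arising from its predecessor by reorienting one hyperarc, such that
\[
\lambda(\Dg_0)\le\lambda(\Dg_1)\le\dots\le\lambda(\Dg_\ell)=k
\qquad\text{and}\qquad
\ell\le(k-\lambda(\Dg_0))\,n^3 .
\]
They can be found in time polynomial in the size of $\Hg$.
\end{theorem}

The assumption $\lambda(\Dg_0)\le k$ is implicit in~\cite{MPS}. From~\cite{Ito,MPS} we keep the plan of gaining one unit of connectivity at a time by reversing paths arc by arc. The choice of the vertex $u$ in Lemma~\ref{lem:exchange} is a simple form of the covering argument that produces their safe sinks.

Aiming at prescribed degrees is also a known idea. Frank~\cite{Frank82} used path reversals in this way to connect any two $k$-arc-connected orientations of a graph. Kobayashi~\cite{Kob} recently proved that single reversals suffice for this if the graph is $(2k+1)$-edge-connected. One step of his proof reaches the out-degrees of a specially constructed orientation by single reversals, and is close in spirit to our Lemma~\ref{lem:reach}. Hoppenot and Szigeti~\cite{HS} aim at a prescribed $k$-arc-connected orientation of a graph and reverse only arcs that disagree with it. They show that this works for $k\le 3$ and can fail for $k=4$. Thus it matters that we prescribe only the degrees.

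The existence of a target could be deduced from~\cite{FKK}. It also belongs to the theory of crossing submodular functions, where Fujishige~\cite{Fuj} gave a feasibility criterion and Frank and Tardos~\cite{FT} an algorithm (see also~\cite{NF}). We use none of these results. Our construction employs the familiar device of adding auxiliary arcs at a root and removing them one by one; compare~\cite{FrankBook}.

\section{New results}\label{sec:results}

Our main contribution is a new proof of Theorem~\ref{thm:main}. Let $\Dg$ be an orientation with $\lambda(\Dg)=k$. A \emph{target} for $\Dg$ is a vector $x\in\mathbb{Z}^V$ such that
\[
x(V)=0\qquad\text{and}\qquad d^-(X)+x(X)\ge k+1\quad\text{for every nontrivial } X.
\]
The \emph{size} of a vector is the sum of its positive entries.

\begin{lemma}\label{lem:target}
If $\Hg$ is $(k+1,k+1)$-partition-connected and $\lambda(\Dg)=k$, then $\Dg$ has a target of size less than $n^2$.
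\end{lemma}

\begin{lemma}\label{lem:reach}
If $\lambda(\Dg)=k$ and $\Dg$ has a target of size $m$, then there is a sequence of at most $m(n-1)$ reorientations such that the hyperarc-connectivity is $k+1$ after the last one and $k$ until then.
\end{lemma}

We prove these lemmas in Sections~\ref{sec:target} and~\ref{sec:path}, and check in Section~\ref{sec:complexity} that both proofs are polynomial algorithms. Together they raise the connectivity by one with fewer than $n^3$ reorientations. Theorem~\ref{thm:main} follows by applying them with $\lambda(\Dg_0),\dots,k-1$ in place of $k$.

It is asked in~\cite{MPS} whether the cubic bound is tight. Section~\ref{sec:quadratic}, which is not needed for Theorem~\ref{thm:main}, gives the answer.

\begin{theorem}\label{thm:quadratic}
Theorem~\ref{thm:main} holds with $(n-1)^2$ in place of $n^3$. For every even $n\ge 6$ there is an instance in which $\Hg$ is a graph, $k=\lambda(\Dg_0)+1$, and at least $n^2/32$ reorientations are necessary.
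\end{theorem}

\section{Existence of a target}\label{sec:target}

Let $\Hg$ and $\Dg$ be as in Lemma~\ref{lem:target}; the orientation stays fixed in this section. Choose a vertex $r$ and put $U=V-r$. By a \emph{pair} we mean two vectors $a,b\in\mathbb{Z}^U$ with $a+b\ge0$. A pair defines two submodular functions on the subsets of $U$:
\[
f(X)=d^-(X)+a(X)-(k+1),\qquad g(X)=d^+(X)+b(X)-(k+1).
\]
The pair is \emph{good} if $f$ and $g$ are nonnegative on all nonempty sets. One may think of $a(v)$ and $b(v)$ as numbers, possibly negative, of auxiliary arcs $rv$ and $vr$. We look for a good pair with $a+b=0$.

By~\eqref{eq:diff} and $a+b\ge0$, all $X,Y\subseteq U$ satisfy
\begin{equation}\label{eq:fgdiff}
f(X)+g(Y)\ge f(X-Y)+g(Y-X).
\end{equation}
If $Y_1,\dots,Y_p$ partition a nonempty set $X\subseteq U$, then~\eqref{eq:part} for $\{V-X,Y_1,\dots,Y_p\}$, partition-connectivity and $a+b\ge0$ give
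\begin{equation}\label{eq:fgpart}
f(X)+\sum_{i=1}^p g(Y_i)\ge0\qquad\text{and}\qquad g(X)+\sum_{i=1}^p f(Y_i)\ge0 .
\end{equation}
These properties are symmetric in $(a,f)$ and $(b,g)$, so the next lemma also holds with the roles swapped.

\begin{lemma}\label{lem:exchange}
Suppose that the pair $(a,b)$, with functions $f$ and $g$, is not good, but $(a+\chi_v,b)$ is good for some $v\in U$. Let $X$ be a minimal nonempty set with $f(X)<0$. Then there is $u\in X$ such that $(a+\chi_u,b)$ is good and every set $Y$ with $u\in Y$ and $g(Y)=0$ strictly contains $X$.
\end{lemma}

\begin{proof}
On nonempty sets we have $g\ge0$ and $f\ge-1$, and every nonempty $X'$ with $f(X')=-1$ contains $v$. For such a set, $v\in X\cap X'$ and $f(X\cap X')\le-2-f(X\cup X')\le-1$, so $X\subseteq X'$ by minimality. Hence $(a+\chi_u,b)$ is good for every $u\in X$.

By submodularity, the maximal nonempty subsets of $X$ on which $g$ vanishes are pairwise disjoint. By~\eqref{eq:fgpart} and $f(X)=-1$, they do not cover $X$. Let $u\in X$ be uncovered, and let $u\in Y$ and $g(Y)=0$. Then $Y-X\ne\emptyset$, so $g(Y-X)\ge0$, and~\eqref{eq:fgdiff} gives $f(X-Y)\le-1$. As $X-Y\subsetneq X$, minimality forces $X-Y=\emptyset$.
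\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:target}]
Start with all entries of $a$ and $b$ equal to $1$. This pair is good, since $\lambda(\Dg)=k$. While some vertex $v$ has $a(v)+b(v)>0$, we perform the following \emph{round}.

Lower $a(v)$ by one. If the pair is no longer good, take $X$ and $u$ from Lemma~\ref{lem:exchange} and make an \emph{exchange}: raise $a(u)$ by one and lower $b(u)$ by one. This leaves $a+b$ unchanged. Now $(a,b+\chi_u)$ is good, and every nonempty set on which $g$ is negative strictly contains $X$. If there is such a set, apply the lemma with the roles swapped and make the corresponding exchange, which raises $b$ and lowers $a$. Continue alternately. The sets $X$ grow strictly inside $U$, so after at most $n-1$ exchanges the pair is good again and the round ends.

After $2(n-1)$ rounds we have a good pair with $b=-a$. Extend $a$ to $x\in\mathbb{Z}^V$ by $x(r)=-a(U)$. For a nontrivial set $X$, the number $d^-(X)+x(X)-(k+1)$ equals $f(X)$ if $r\notin X$ and $g(V-X)$ if $r\in X$. So $x$ is a target.

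Since the exchanges alternate, each of $a$ and $b$ is raised at most $n/2$ times per round. Their final sizes are thus at most $(n-1)+2(n-1)\cdot n/2=n^2-1$. The size of $x$ is that of $a$ if $x(r)\le0$. Otherwise it is that of $b$, because $x$ and $-x$ have the same size.
\end{proof}

\section{Finding and reorienting a path}\label{sec:path}

Let $\lambda(\Dg)=k$. For vertices $u$ and $v$, we call $uv$ a \emph{free arc} if some hyperarc has head $v$ and $u$ among its tails, and every in-tight set containing $v$ also contains $u$.

\begin{lemma}\label{lem:path}
If $S\subseteq V$ meets every in-tight set and $T\subseteq V$ meets every out-tight set, then there is a directed path of free arcs from $S$ to $T$.
\end{lemma}

\begin{proof}
Let $Z\supseteq S$ be the set of vertices reachable from $S$ along free arcs, and suppose that $Z\cap T=\emptyset$. Then
\begin{equation}\label{eq:meet}
\text{every in-tight set meets $Z$, and every out-tight set meets $V-Z$.}
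\end{equation}
Call $X\subseteq V$ \emph{split} if it meets both $Z$ and $V-Z$ and $\min\{d^-(X),d^+(X)\}\le k$. In-tight and out-tight sets exist, so $V$ is split. Let $X$ be a minimal split set.

By~\eqref{eq:meet}, we have $d^-(X-Z)>k$ and $d^+(X\cap Z)>k$. So if $d^-(X)\le k$, some hyperarc enters $X-Z$ but not $X$, and if $d^+(X)\le k$, some hyperarc leaves $X\cap Z$ but not $X$. In either case this hyperarc has a tail $u\in X\cap Z$ and its head $v$ in $X-Z$. Note that, by~\eqref{eq:meet}, all in-tight sets containing $v$ and all out-tight sets containing $u$ are split.

As $uv$ is not free, some in-tight set $Y$ contains $v$ but not $u$. Both $Y$ and $V-Y$ are split and differ from $X$, so neither is contained in $X$. Hence $X\cup Y$ and $X\cup(V-Y)$ are nontrivial. If $d^-(X)\le k$, then
\[
d^-(X\cap Y)\le d^-(X)+d^-(Y)-d^-(X\cup Y)\le k,
\]
so $X\cap Y$ is an in-tight set containing $v$ but not $u$. If $d^+(X)\le k$, the same inequality for $d^+$ and the sets $X$ and $V-Y$ shows that $X-Y$ is an out-tight set containing $u$ but not $v$. In both cases $X$ strictly contains a split set, a contradiction.
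\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Let $x$ be the target, $S=\{v:x(v)>0\}$ and $T=\{v:x(v)<0\}$. Every in-tight set $X$ has $x(X)\ge1$ and $x(V-X)\le-1$. So Lemma~\ref{lem:path} gives a path $v_0v_1\dots v_p$ of free arcs with $v_0\in S$, $v_p\in T$ and $p\le n-1$. Let $e_i$ be a hyperarc with head $v_i$ and tail $v_{i-1}$. These hyperarcs are distinct, as their heads are.

For $i=1,\dots,p$, reorient $e_i$ towards $v_{i-1}$. By~\eqref{eq:flip}, the first $i$ steps change $d^-(X)$ by $\chi_{v_0}(X)-\chi_{v_i}(X)$ in total. This is always at least $-1$. It is nonnegative if $X$ is in-tight in $\Dg$, because then $v_i\in X$ implies $v_{i-1},\dots,v_0\in X$. Thus all the orientations obtained are $k$-hyperarc-connected.

We stop as soon as the connectivity exceeds $k$; by~\eqref{eq:flip} it is then exactly $k+1$. If this does not happen within the $p$ steps, then $x-\chi_{v_0}+\chi_{v_p}$ is a target of size $m-1$ for the new orientation, and we repeat. The zero vector is never a target, so we stop within $m$ paths.
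\end{proof}

\section{Complexity}\label{sec:complexity}

One subroutine suffices: given $c\in\mathbb{Z}^V$ and $A\subseteq B\subseteq V$, minimize $d^-(X)+c(X)$ subject to $A\subseteq X\subseteq B$. This is a minimum cut problem in the incidence network, as in~\cite[Section 10]{MPS}. For each hyperarc add to $V$ a node, with an infinite-capacity arc from each tail and a unit-capacity arc to the head. Add a source $\sigma$ and a sink $\tau$, an arc $\sigma v$ of capacity $c(v)$ if $c(v)>0$, and an arc $v\tau$ of capacity $-c(v)$ if $c(v)<0$. The cheapest cut whose sink side meets $V$ in $X$ has capacity $d^-(X)+c(X)$ plus a constant. Infinite-capacity arcs from $A$ to $\tau$ and from $\sigma$ to $V-B$ enforce $A\subseteq X\subseteq B$. So the subroutine is polynomial~\cite{EK}. By complementation it also handles $d^+$.

With polynomially many calls we can compute $\lambda$, list the free arcs, and test whether a pair is good or a vector is a target. In Lemma~\ref{lem:exchange}, we obtain $X$ by deleting vertices from $U$ as long as the remaining set has a subset that contains $v$ and on which $f$ is negative. We obtain $u$ by minimizing $g(Y)$ subject to $u\in Y\subseteq X$ for each $u\in X$. Each unit of connectivity requires at most $2(n-1)^2$ exchanges and fewer than $n^2$ path searches, and at most $|\mathcal{E}|$ units are gained. This completes the proof of Theorem~\ref{thm:main}.

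\section{A quadratic bound}\label{sec:quadratic}

By Lemma~\ref{lem:reach}, a smaller target yields a shorter sequence. The alternating sum in the next proof is inspired by Frank's tree-compositions~\cite{FrankBook}.

\begin{lemma}\label{lem:small}
Under the assumptions of Lemma~\ref{lem:target}, a target of size at most $n-1$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Take the target $x$ of Lemma~\ref{lem:target}, and let $S$ and $T$ denote the sets on which $x$ is currently positive and negative. While $x-\chi_s+\chi_t$ is a target for some $s\in S$ and $t\in T$, replace $x$ by it. This happens fewer than $n^2$ times. We show that in the end $x(S)\le n-1$.

Call a nontrivial set $X$ an \emph{$S$-set} if $d^-(X)+x(X)=k+1$, and call its complement a \emph{$T$-set}. We have $x(X)\le1$ for $S$-sets and $-x(X)\le1$ for $T$-sets. As no replacement is possible, for all $s\in S$ and $t\in T$ some $S$-set contains $s$ but not $t$. By submodularity, if two sets of one kind meet and do not cover $V$, their intersection and union are of that kind. Fix $r\in T$. For $w\in S$ (resp.\ $w\in T$), let $C_w$ be the smallest $S$-set (resp.\ $T$-set) that contains $w$ and avoids $r$, if there is one. It exists for all $w\in S$. We claim that
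\begin{equation}\label{eq:nest}
\text{if $w'\in C_w$ and $x(w)x(w')<0$, then $C_{w'}$ exists and $C_{w'}\subsetneq C_w$.}
\end{equation}
Indeed, some set $X$ of the same kind as $C_w$ contains $w$ but not $w'$. The minimality of $C_w$ forces $X\cup C_w=V$. So $V-X$ is of the other kind, and $w'\in V-X\subseteq C_w-w$.

Put $W_1=S$ and $U_i=\bigcup_{w\in W_i}C_w$, where $W_{i+1}=U_i\cap T$ for odd $i$ and $W_{i+1}=U_i\cap S$ for even $i$. By~\eqref{eq:nest}, these sets are well defined and $U_1\supseteq U_2\supseteq\cdots$. If $w\in W_i$ and $C_w$ is maximal among the sets forming $U_i$, then $w\notin U_{i+1}$; otherwise~\eqref{eq:nest} would give $C_w\subsetneq C_{w'}\subsetneq C_{w''}$ with $w'\in W_{i+1}$ and $w''\in W_i$. So the chain reaches $\emptyset$, and $U_i$ is a union of at most $|U_i-U_{i+1}|$ sets of one kind. Merging those that meet makes them disjoint, whence $(-1)^{i+1}x(U_i)\le|U_i-U_{i+1}|$. Finally, $S\subseteq U_1$, and $U_i-U_{i+1}$ avoids $T$ for odd $i$ and avoids $S$ for even $i$. Therefore
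\[
x(S)=\sum_{i\text{ odd}}x(U_i-U_{i+1})=\sum_{i\ge1}(-1)^{i+1}x(U_i)\le|U_1|\le n-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
The upper bound follows from Lemmas~\ref{lem:reach} and~\ref{lem:small}.

For the lower bound, let $n=2q\ge6$ and $k=4q$. Take a cycle $v_1\dots v_n$ and add a chord between any two vertices at distance two. Every set $X$ with $2\le|X|\le n-2$ has at least five edges in its cut. Indeed, an interval has six, the set of all odd or of all even vertices has $n$, and any other set has at least four cycle edges and a chord. Replace each edge by $q$ arcs in each direction. The resulting digraph is $k$-arc-connected, so its underlying graph is $(k,k)$-partition-connected by~\eqref{eq:part}. This graph is $2k$-regular, so in each of its $k$-arc-connected orientations all vertices have in-degree $k$.

Let $\Dg_0$ arise by reversing $q$ arc-disjoint paths $v_iv_{i+1}\dots v_{i+q}$, for $1\le i\le q$. The vertices $v_1,\dots,v_q$ now have in-degree $k+1$ and the others $k-1$, while $d^-(X)\ge5q-q=k$ for $2\le|X|\le n-2$. Thus $\lambda(\Dg_0)=k-1$. To reach connectivity $k$, the quantity $\sum_{i=1}^q\min\{i,q+1-i\}\,d^-(\{v_i\})$ must drop by at least $q^2/4$. One reversal changes it by at most $2$, so at least $q^2/8=n^2/32$ reversals are needed.
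\end{proof}

\section{Concluding remarks}

Partition-connectivity enters the proof of Theorem~\ref{thm:main} only through~\eqref{eq:fgpart}. Since no orientation theorem was assumed, the proof also yields the theorems of Nash-Williams and of Frank, Kir\'aly and Kir\'aly. Our lower bound uses $k=2n$, whereas for graphs and $k\in\{2,3\}$ at most $k(n-1)$ reversals suffice~\cite{HS}. We do not know whether a number linear in $n$ suffices for every fixed $k$.

\end{document}
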